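\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, mathrsfs, fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\frakc}{\mathfrak c}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\frakr}{\mathfrak r}
\newcommand{\fraku}{\mathfrak u}

\title[Overgroups of distinguished unipotent elements]
{A determinant argument for overgroups of distinguished unipotent elements in reductive groups}
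\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive algebraic group in good characteristic $p$, and let $H$ be a connected reductive subgroup containing a distinguished unipotent element $u$ of $G$ of order $p$. Korhonen proved, type by type, that $H$ lies in no proper parabolic subgroup of $G$. Bate, B\"ohm, Martin and R\"ohrle derived this from Seitz's theory of good $A_1$ subgroups, under an additional hypothesis on Springer maps. We prove their theorem in about a page, by computing in two ways the determinant of a cocharacter of $H$ on a parabolic subalgebra. The proof uses no $A_1$ subgroups and works for $u$ of any order. A further argument removes the additional hypothesis. It reproves Korhonen's theorem, and extends it to elements of any order when $p$ is also good for $H$.
\end{abstract}

\maketitle

\section{Introduction and main results}
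\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a connected reductive group over $k$ with Lie algebra $\frakg$. A closed subgroup of $G$ is \emph{$G$-irreducible}, in the terminology of Serre \cite{serre}, if no proper parabolic subgroup of $G$ contains it. A unipotent element of $G$, or a nilpotent element of $\frakg$, is \emph{distinguished} if no non-central torus of $G$ centralises it.

Regular unipotent elements are distinguished, and Testerman and Zalesski \cite{TZ} showed that their connected reductive overgroups are $G$-irreducible; see also \cite{BMR}. Korhonen obtained the following counterpart for distinguished elements.

\begin{thm}[{\cite[Thm.~6.5]{korhonen}}]
\label{thm:korhonen}
Let $G$ be simple and $p$ good for $G$. A connected reductive subgroup of $G$ containing a distinguished unipotent element of $G$ of order $p$ is $G$-irreducible.
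\end{thm}

His proof rests on a classification of certain $\SL_2$-modules for the classical types, and on the subgroup classification of Litterick and Thomas \cite{LT} for the exceptional types. Bate, B\"ohm, Martin and R\"ohrle found a uniform approach, at the price of one more hypothesis. By a \emph{Springer map} for a connected reductive group $H$ they mean an $H$-equivariant homeomorphism from the unipotent variety of $H$ to the nilpotent cone of $\Lie(H)$.

\begin{thm}[{\cite[Thm.~1.2]{BBMR}}]
\label{thm:main}
Let $p$ be good for $G$, let $H$ be a connected reductive subgroup of $G$, and let $u\in H$ be a unipotent element of order $p$ which is distinguished in $G$. Assume that

\medskip
\noindent $(\dagger)$ $\phi(u)$ is distinguished in $\frakg$ for some Springer map $\phi$ for $H$.

\medskip
\noindent Then $H$ is $G$-irreducible.
\end{thm}

The proof in \cite{BBMR} places $u$ in a good $A_1$ subgroup of $H$, shows that this subgroup is good in $G$, and applies Seitz's theorem \cite{seitz} that good $A_1$ subgroups are $G$-completely reducible. The middle step goes through a comparison of good, optimal and sub-principal $A_1$ subgroups, and the primes which are bad for $H$ need a separate argument.

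The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}, which needs none of these steps. It establishes the following stronger statement.

\begin{thm}
\label{thm:lie}
Let $p$ be good for $G$ and let $H$ be a connected reductive subgroup of $G$. If $\Lie(H)$ contains a distinguished nilpotent element of $\frakg$, then $H$ is $G$-irreducible.
\end{thm}

\noindent This was known when $p$ exceeds the rank of each simple component of $G$ \cite[Thm.~1.8]{BBMR}.

Here is the idea. Suppose that $H$ lies in a proper parabolic subgroup $P$, and choose a cocharacter $\lambda$ of the derived group of $H$ which contracts the distinguished element $X$ along the line $kX$. Characters vanish on commutators, so the weights of $\lambda$ on $\Lie(P)$ add up to zero. On the other hand, $\ad X$ raises weights, and this forces the sum to be positive. The second assertion only concerns dimensions, and we check it over $\CC$.

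With more work, the same comparison applies without $(\dagger)$.

\begin{thm}
\label{thm:general}
Let $p$ be good for $G$, let $H$ be a connected reductive subgroup of $G$, and let $u\in H$ be a unipotent element which is distinguished in $G$. If $p$ is good for $H$, or if $u$ has order $p$, then $H$ is $G$-irreducible.
\end{thm}

This contains Theorem~\ref{thm:korhonen}. The last hypothesis cannot be omitted altogether, by \cite[Prop.~7.1]{korhonen}. We do not consider the variants in \cite{BBMR} for finite groups of Lie type or for primes which are bad for $G$.

Some of the ingredients have precedents. Over $\CC$, the positivity that we use is classical $\mathfrak{sl}_2$-theory, and inequalities of this kind underlie the square-integrability criterion of Kazhdan and Lusztig \cite{KL}. Comparison with characteristic zero through a Chevalley basis is a familiar device in the study of nilpotent orbits; see \cite{premet}. Lemma~\ref{lem:dist}(i) is close to a lemma of Fowler and R\"ohrle \cite[Lem.~3.1]{FR}, which is also central to \cite{BBMR}. The commuting decomposition in Section~\ref{sec:general} is suggested by the description of completely reducible $\SL_2$-homomorphisms as twisted products \cite{McNT}, although we do not use that description.

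Section~\ref{sec:prelim} fixes notation and recalls the basic properties of associated cocharacters. Theorems~\ref{thm:main} and~\ref{thm:lie} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:general} proves Theorem~\ref{thm:general} and is not needed for the other two.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
We write $\DD G$ for the derived group of $G$ and $Y(G)$ for its set of cocharacters. Commuting cocharacters are written additively, and a subgroup is said to contain a cocharacter if it contains its image. For $X\in\frakg$, let $N_G(kX)$ be the stabiliser of the subspace $kX$. The Lie algebra of a parabolic subgroup $P$ is denoted by $\frakp$.

For $\lambda\in Y(G)$ and a $\lambda$-stable subspace $V$ of $\frakg$, let $V(j,\lambda)$ be the subspace of $V$ on which $\Ad\lambda(t)$ acts as $t^j$. We write $V(j)$ when the cocharacter is understood. As usual, $P_\lambda$ is the parabolic subgroup attached to $\lambda$, with Lie algebra $\frakp_\lambda=\bigoplus_{j\ge0}\frakg(j,\lambda)$. Put
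\[
\deg_\lambda V=\sum_j j\dim V(j,\lambda),\qquad\text{so that}\qquad \det(\Ad\lambda(t)|_V)=t^{\deg_\lambda V}.
\]
This is additive in commuting cocharacters which stabilise $V$. For a parabolic subgroup $P$, the character $g\mapsto\det(\Ad g|_{\frakp})$ of $P$ is trivial on commutators. Hence
\begin{equation}
\label{eq:zero}
\deg_\lambda\frakp=0\quad\text{whenever $H\subseteq P$ and $\lambda\in Y(\DD H)$.}
\end{equation}

\subsection{Associated cocharacters}
The following standard facts are due to Pommerening and Premet. See \cite[\S 5]{jantzen} and \cite[Thm.~2.3, Prop.~2.5]{premet}; for a factor $\SL_n$, apply these results to $\GL_n$.

\begin{thm}
\label{thm:assoc}
Let $G$ be semisimple and simply connected, let $p$ be good for $G$, and let $X\in\frakg$ be nilpotent. There exists $\nu\in Y(G)$ with the following properties.
\begin{itemize}
\item[(i)] $X\in\frakg(2,\nu)$ and $\ker(\ad X)\subseteq\frakp_\nu$.
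\item[(ii)] $C_G(X)\subseteq P_\nu$, and $C_G(X)\cap C_G(\nu)$ is reductive.
\item[(iii)] If $X$ is distinguished, then the weights of $\nu$ on $\frakg$ are even, and $P_\nu\cdot X$ is dense in $\bigoplus_{j\ge2}\frakg(j,\nu)$.
\end{itemize}
\end{thm}

We call any such $\nu$ \emph{associated} to $X$. Conjugation by $N_G(kX)$ preserves (i)--(iii), so every maximal torus of $N_G(kX)$ contains a cocharacter associated to $X$.

\begin{lem}
\label{lem:dist}
In the setting of Theorem~\ref{thm:assoc}, let $X\ne0$ be distinguished.
\begin{itemize}
\item[(i)] If $\lambda\in Y(G)$ and $X\in\frakg(m,\lambda)$ with $m>0$, then $\lambda$ is a positive rational multiple of a cocharacter associated to $X$.
\item[(ii)] If $\nu$ is associated to $X$, then $C_G(X)\cap C_G(\nu)$ is finite and the map $\ad X\colon\frakg(-2,\nu)\to\frakg(0,\nu)$ is bijective.
\end{itemize}
\end{lem}

\begin{proof}
(i). The group $C_G(X)$ is the kernel of a character of $N_G(kX)$, and it contains no non-trivial torus. So the maximal tori of $N_G(kX)$ are one-dimensional, and $\lambda(\Gm)$ is one of them.

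(ii). The group $C_G(X)\cap C_G(\nu)$ is reductive and contains no non-trivial torus, so it is finite. Thus $C_G(\nu)\cdot X\subseteq\frakg(2)$ has dimension $\dim\frakg(0)$, and $\dim\frakg(0)\le\dim\frakg(2)=\dim\frakg(-2)$. The map is injective by Theorem~\ref{thm:assoc}(i), hence bijective.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lie}}
\label{sec:proofs}

\begin{prop}
\label{prop:positive}
Let $p$ be good for $G$, let $\lambda\in Y(G)$, and let $X\in\frakg(m,\lambda)$ be distinguished, where $m>0$. If $P$ is a proper parabolic subgroup containing $\lambda$ and $X\in\frakp$, then $\deg_\lambda\frakp>0$.
\end{prop}

\begin{proof}
We may replace $\lambda$ by a positive multiple and add a central cocharacter, so we may assume that it lifts to the simply connected cover of $\DD G$. The covering map identifies the root spaces, so $X$ lifts as well, and the lift is distinguished. Thus we may take $G$ to be semisimple and simply connected. By Lemma~\ref{lem:dist}(i), we may take $\lambda$ to be associated to $X$.

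Choose a Chevalley basis of $\frakg$ for a maximal torus of $P$ containing $\lambda$. Let $\frakg_\CC$ be the complex Lie algebra with the same basis. Since $\frakp$ and the spaces $\frakg(j)$ are spanned by basis vectors, they have counterparts $\frakp_\CC$ and $\frakg_\CC(j)$, and $\dim\frakp_\CC(j)=\dim\frakp(j)$. The $\frakg_\CC(j)$ are the eigenspaces of $\ad h$ for an element $h$ of the Cartan subalgebra.

The determinant of $\ad Y\colon\frakg(-2)\to\frakg(0)$ is given by a polynomial with integer coefficients in the coordinates of $Y\in\frakp(2)$. By Lemma~\ref{lem:dist}(ii) it does not vanish at $X$, so it is not the zero polynomial. Hence there exists $e\in\frakp_\CC(2)$ such that $\ad e\colon\frakg_\CC(-2)\to\frakg_\CC(0)$ is bijective. In particular $h=[e,f]$ for some $f\in\frakg_\CC(-2)$, and $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. So $(\ad e)^j$ is injective on $\frakg_\CC(-j)$ for $j>0$. As $e\in\frakp_\CC$, we obtain
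\[
\dim\frakp(-j)\le\dim\frakp(j)\qquad\text{for all } j>0.
\]

This inequality is strict for $j=2$. Indeed, $\ad e$ is injective on $\frakg_\CC(-2)$ and on $\frakg_\CC(0)=[e,\frakg_\CC(-2)]$, so it induces injections
\[
\frakp_\CC(-2)\longrightarrow\frakp_\CC(0)\longrightarrow\frakp_\CC(2).
\]
The first is not surjective: $\frakp_\CC(0)$ contains the Cartan subalgebra, while $[\frakp_\CC,\frakp_\CC]$ does not, because $P$ is proper. Therefore $\deg_\lambda\frakp=\sum_{j>0}j\,(\dim\frakp(j)-\dim\frakp(-j))>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $X\in\Lie(H)$ be distinguished in $\frakg$, and suppose that $H$ lies in a proper parabolic subgroup $P$. Then $G$ is not a torus, so $X\neq0$. There are finitely many nilpotent $H$-orbits in $\Lie(H)$ \cite[\S 2.8]{jantzen}, and they are also the nilpotent $\DD H$-orbits. So one $\DD H$-orbit contains infinitely many multiples of $X$, and $N_{\DD H}(kX)$ acts on $kX$ through a character with infinite image. Such a character is non-trivial on a maximal torus. Hence there is $\lambda\in Y(\DD H)$ with $X\in\frakg(m,\lambda)$ for some $m>0$. Now $\deg_\lambda\frakp>0$ by Proposition~\ref{prop:positive}, which contradicts \eqref{eq:zero}.
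\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lie} to $\phi(u)\in\Lie(H)$.
\end{proof}

\begin{rem}
When $p$ is bad for $H$, the finiteness theorem quoted above depends on case-by-case work. This is not needed for Theorem~\ref{thm:main}. There $\phi$ matches the nilpotent orbits of $H$ with its unipotent classes, and Lusztig \cite{lusztig} proved uniformly that these are finite in number.
\end{rem}

\section{Removing hypothesis $(\dagger)$}
\label{sec:general}

Without $(\dagger)$, the nilpotent element of $\frakg$ corresponding to $u$ need not be a weight vector for a cocharacter of $H$. This happens for $\SL_2$ embedded diagonally in $\SL_2\times\SL_2$ with a Frobenius twist on one factor. We will see that its weight components nevertheless commute, and that this is enough for positivity.

\subsection{Centralisers, Springer isomorphisms and instability}
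\label{sec:tools}
Let $G$ be semisimple. The prime $p$ is \emph{very good} for $G$ if it is good and does not divide $n+1$ for any component of type $A_n$. The simply connected cover of $G$ is then separable, so Theorem~\ref{thm:assoc} and Lemma~\ref{lem:dist} hold for $G$. We need three more published results.

The first is due to Herpel. It is stated in \cite{herpel} for reductive groups and ``pretty good'' primes, which for semisimple groups are the very good ones.

\begin{thm}[{\cite[Thm.~1.1]{herpel}}]
\label{thm:herpel}
Let $G$ be semisimple. Then $p$ is very good for $G$ if and only if every closed subgroup scheme of $G$ has smooth scheme-theoretic centraliser.
\end{thm}

The second is Springer's theorem \cite{springer}; see also \cite[\S 4]{mcninch}. If $p$ is very good for $G$, or if $p$ is good and $G$ is simply connected, then there is a $G$-equivariant isomorphism of varieties $\phi_G$ from the unipotent variety to the nilpotent cone. Let $v\in G$ be unipotent. Then $C_G(v)=C_G(\phi_G(v))$. Since $\phi_G$ preserves limits along any cocharacter $\mu$,
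\begin{equation}
\label{eq:par}
v\in P_\mu\iff\phi_G(v)\in\frakp_\mu,\qquad v\in R_u(P_\mu)\iff\phi_G(v)\in\Lie(R_u(P_\mu)).
\end{equation}
If $p$ is very good, then the smoothness of the centralisers of $v$ and $\phi_G(v)$ gives
\begin{equation}
\label{eq:fix}
v\cdot Y=Y\iff[\phi_G(v),Y]=0\qquad\text{for } Y\in\frakg.
\end{equation}

The third is Kempf's theorem \cite[Thm.~3.4, Cor.~3.5]{kempf}. Let $R$ be semisimple, and fix an inner product on characters which is invariant under the Weyl group. Let $w\ne0$ be a vector in a rational $R$-module whose orbit closure contains $0$. Then the stabiliser of $kw$ lies in a parabolic subgroup $P(w)$ of $R$ with the following property. If $T$ is a maximal torus of $P(w)$, and $\chi$ is the point nearest to $0$ in the convex hull of the $T$-weights occurring in $w$, then $\chi\neq0$ and the roots of $P(w)$ are the $\alpha$ with $(\chi,\alpha)\ge0$. We use it through a standard consequence.

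\begin{lem}
\label{lem:kempf}
Let $R$ be semisimple and let $w\neq0$ lie in a rational $R$-module. Suppose that $\lambda\in Y(R)$ and $\lambda(t)w=t^dw$ with $d<0$. Then the stabiliser of $kw$ lies in a proper parabolic subgroup $Q$ of $R$ with $\deg_\lambda\frakq<0$.
\end{lem}

\begin{proof}
Kempf's theorem applies to $w$, and we may choose $T\subseteq P(w)$ to contain $\lambda$. Every weight occurring in $w$ takes the value $d$ on $\lambda$, so $\langle\lambda,\chi\rangle=d<0$. Now $\chi$ is a positive combination of the fundamental weights attached to the maximal parabolic subgroups containing $P(w)$. So one of these subgroups, say $Q$, has fundamental weight $\omega$ with $\langle\lambda,\omega\rangle<0$. The sum of the roots of $Q$ is a positive multiple of $\omega$, whence $\deg_\lambda\frakq<0$.
\end{proof}

\subsection{Distinguished elements with commuting components}

\begin{prop}
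\label{prop:commuting}
Let $G$ be semisimple, let $p$ be very good for $G$, and let $\lambda\in Y(G)$. Let $X=\sum_{b\ge0}X_b$ be a distinguished nilpotent element whose components $X_b\in\frakg(b,\lambda)$ commute with one another. If $P$ is a proper parabolic subgroup containing $\lambda$ and $X\in\frakp$, then $\deg_\lambda\frakp\ge0$. The inequality is strict if $X_0=0$.
\end{prop}

\begin{proof}
We use induction on $\dim G$. Let $\nu$ be associated to $X$ and put $\fraku=\bigoplus_{j\ge2}\frakg(j,\nu)$. By smoothness and Lemma~\ref{lem:dist}(ii), $\ad X$ is injective on $\frakg(0,\nu)$. So $\ker(\ad X)\subseteq\fraku$, by Theorem~\ref{thm:assoc}(i) and (iii).

\emph{Step 1: we may assume that $\nu$ commutes with $\lambda$ and lies in $P$.}
Each $\lambda(s)\cdot X$ commutes with $X$, so it lies in $\fraku$. The orbit $P_\nu\cdot X$ is open in $\fraku$, so it contains $\lambda(s)\cdot X$ for all but finitely many $s$. As $C_G(X)\subseteq P_\nu$, it follows that $P_\nu$ contains $\lambda$. In particular each $X_b$ lies in $\fraku$.

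Let $T$ be a maximal torus of $P\cap P_\nu$ containing $\lambda$. It is a maximal torus of $G$, so $q\cdot\nu\in Y(T)$ for some $q\in R_u(P_\nu)$. Grade $\frakg$ by $q\cdot\nu$. Then $q\cdot X$ is the degree $2$ component of $X$, so it lies in $\frakp$. Its $\lambda$-components are the degree $2$ components of the $X_b$. These commute, as one sees from the degree $4$ component of $[X_b,X_c]=0$. We replace $X$ and $\nu$ by $q\cdot X$ and $q\cdot\nu$. From now on $V(j)$ means $V(j,\nu)$.

Let $a$ be minimal with $X_a\ne0$, and put $x=X_a$ and $\lambda'=2\lambda-a\nu$. Then $\lambda'$ fixes $x$, and it acts on each non-zero $X_b$ with weight $2(b-a)\ge0$. We have
\[
2\deg_\lambda\frakp=a\deg_\nu\frakp+\deg_{\lambda'}\frakp,
\]
and $\deg_\nu\frakp>0$ by Proposition~\ref{prop:positive}. So both assertions follow once we show that $\deg_{\lambda'}\frakp\ge0$.

\emph{Step 2: passage to the centraliser of $x$.}
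The cocharacters $\lambda$ and $\nu$ lie in a maximal torus of $N_G(kx)$. Choose $\xi$ in this torus associated to $x$, and put
\[
R=(C_G(x)\cap C_G(\xi))^\circ,\qquad\frakr=\Lie(R),\qquad\frakc=\ker(\ad x).
\]
Then $R$ is reductive, $\dim R<\dim G$, and $\frakr=\frakc(0,\xi)$ by smoothness. The group $R$ contains $\lambda'$ and $\eta=\nu-\xi$, and $\eta$ acts on $\frakr$ as $\nu$ does. Since $\frakc\subseteq\frakp_\xi$, the map $Y\mapsto\bar Y=\lim_{t\to0}\xi(t)\cdot Y$ is a Lie algebra homomorphism from $\frakc$ onto $\frakr$. It commutes with $\lambda$ and $\nu$. All the $X_b$ lie in $\frakc$, so $\bar X=\sum_b\bar X_b\in\frakr(2)$ is a sum of commuting vectors of non-negative weight for $\lambda'$.

We claim that
\begin{equation}
\label{eq:onto}
\frakr(0)=[\bar X,\frakr(-2)].
\end{equation}
Let $Y\in\frakr(0)$. By Lemma~\ref{lem:dist}(ii) we have $Y=[X,Z]$ with $Z\in\frakg(-2)$. As $X$ and $x$ commute, $[X,[x,Z]]=[x,Y]=0$. But $[x,Z]\in\frakg(0)$, where $\ad X$ is injective. So $Z\in\frakc$ and $Y=\bar Y=[\bar X,\bar Z]$, as claimed.

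It follows that $R$ is semisimple and $\bar X$ is distinguished in $\frakr$. To see this, let $S$ be a torus in $C_R(\bar X)$. After conjugating by $N_R(k\bar X)$ we may assume that $S$ commutes with $\eta$. Put $M=C_R(S)$ and $\frakm=\Lie(M)$. Taking $S$-fixed points in \eqref{eq:onto} gives $\frakm(0)\subseteq[\frakm,\frakm]\subseteq\Lie(\DD M)$. Since $\frakm(0)$ contains the Lie algebra of a maximal torus of $M$, the connected reductive group $M$ is semisimple. Hence its central torus $S$ is trivial, and $M=R$.

Moreover, $p$ is very good for $R$. Indeed, the centraliser in $R$ of a closed subgroup scheme $K\subseteq R$ is open in the centraliser in $G$ of the subgroup scheme generated by $K$, $\xi(\Gm)$ and the infinitesimal subgroup determined by $x$. So it is smooth by Theorem~\ref{thm:herpel} for $G$, and we apply the converse direction of that theorem to $R$. Thus the induction hypothesis is available for $R$, $\lambda'$ and $\bar X$.

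\emph{Step 3: conclusion.}
Suppose that $\deg_{\lambda'}\frakp<0$. Let $P_0$ be the limit of $\xi(t)P\xi(t)^{-1}$ as $t\to0$, in the complete variety of conjugates of $P$. Then $P_0$ contains $\lambda'$, and $\bar X\in\frakp_0$. As $\xi$ commutes with $\lambda'$, the limit of $\frakp$ is taken separately in each weight space of $\lambda'$. So $\deg_{\lambda'}\frakp_0=\deg_{\lambda'}\frakp<0$. Apply Lemma~\ref{lem:kempf} to the line $\bigwedge^n\frakp_0$ in the $R$-module $\bigwedge^n\frakg$, where $n=\dim\frakp_0$. We obtain a proper parabolic subgroup $Q$ of $R$ with
\[
R\cap P_0\subseteq Q\qquad\text{and}\qquad\deg_{\lambda'}\frakq<0.
\]

This contradicts the induction hypothesis, provided that $\bar X\in\frakq$. For $t\in k$ put $v_t=\phi_G^{-1}(t\bar X)$. Each $v_t$ commutes with $\xi$ by equivariance, and fixes $x$ by \eqref{eq:fix}. Since $v_0=1$, the curve $t\mapsto v_t$ lies in $R$. By \eqref{eq:par} we have $v_1\in P_0$, so $v_1\in Q$. Write $Q=R\cap P_\mu$ with $\mu\in Y(R)$. A second application of \eqref{eq:par} gives $\bar X\in\frakr\cap\frakp_\mu=\frakq$.
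\end{proof}

\subsection{Proofs of Theorems \ref{thm:korhonen} and \ref{thm:general}}

\begin{proof}
It suffices to prove Theorem~\ref{thm:general}. Suppose that $H$ lies in a proper parabolic subgroup $P$. The image of $P$ is proper in some simple adjoint quotient of $G$. The image of $u$ there is distinguished, because a unipotent element is distinguished exactly when it lies in no proper Levi subgroup. The other hypotheses also pass to the quotient, so we may assume that $G$ is simple. Replacing $H$ by $\DD H$, we may assume that $H$ is semisimple. By \eqref{eq:zero}, it is enough to find $\lambda\in Y(H)$ with $\deg_\lambda\frakp>0$.

Suppose first that $G$ has type $A$. Then $u$ is regular, so it lies in a unique Borel subgroup $B$. Choose $\lambda\in Y(H)$ with $u\in R_u(P_\lambda)$. Both $P$ and $P_\lambda$ contain $u$, hence $B$. So $\lambda$ is non-zero and dominant for $B$. Now $\deg_\lambda\frakp$ is the sum of the values on $\lambda$ of the roots of $R_u(P)$. These roots are positive and include the highest root, so $\deg_\lambda\frakp>0$.

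In the other types $p$ is odd and very good for $G$. We check that $p$ is good for $H$, by the Jordan block count used in \cite[Lem.~2.11]{BBMR}, which goes back to \cite{korhonen}. If it is not, then $u$ has order $p$, and either $p=3$ and $H$ has an exceptional component, or $p=5$ and $H$ has a component of type $E_8$. As $p$ is good for $G$, in both cases $G$ has type $B$, $C$ or $D$. The Jordan blocks of $u$ on the natural module have size at most $p$, and their sizes are distinct and of equal parity \cite[Prop.~3.5]{LS}. So this module has dimension at most $4$ if $p=3$, and at most $9$ if $p=5$. Then $G$ is too small to contain $H$.

Let $\tilde H$ be the simply connected cover of $H$. Lift $u$ to a unipotent element $\tilde u$, and let $\tilde\lambda\in Y(\tilde H)$ be associated to $\phi_{\tilde H}(\tilde u)$. The elements
\[
\tilde\lambda(s)\,\tilde u\,\tilde\lambda(s)^{-1}=\phi_{\tilde H}^{-1}\big(s^2\phi_{\tilde H}(\tilde u)\big),\qquad s\in k^\times,
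\]
all have the same centraliser, so they commute with one another. They tend to $1$ as $s\to0$. Let $\lambda\in Y(H)$ be the image of $\tilde\lambda$. Then the elements $u_s=\lambda(s)u\lambda(s)^{-1}$ commute with one another, and $u\in R_u(P_\lambda)$.

Put $X=\phi_G(u)$, a distinguished nilpotent element. By \eqref{eq:par}, $X\in\frakp$ and $X=\sum_{b>0}X_b$ with $X_b\in\frakg(b,\lambda)$. Since $u_s$ commutes with $u_t$, it fixes $\phi_G(u_t)$. So \eqref{eq:fix} gives
\[
0=[\phi_G(u_s),\phi_G(u_t)]=\sum_{b,c}s^bt^c\,[X_b,X_c]\qquad\text{for all } s,t\in k^\times.
\]
Hence the $X_b$ commute with one another, and $\deg_\lambda\frakp>0$ by Proposition~\ref{prop:commuting}.
\end{proof}

\end{document}
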